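\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\bic}{{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\cop}{{\rm cop}}
\newcommand{\op}{{\rm op}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\CR}{\mathcal R}
\newcommand{\CO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cg}{\mathfrak g}
\newcommand{\cm}{\mathfrak m}
\newcommand{\cd}{\mathfrak d}
\newcommand{\cb}{\mathfrak b}
\newcommand{\ch}{\mathfrak h}
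\newcommand{\cn}{\mathfrak n}
\newcommand{\cz}{\mathfrak z}

\begin{document}
\parskip 4pt

\title{Exact conditions for twisting equivalence of quantum double and bicrossproduct models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over any field. We prove that the quantum double $D(H)$ acting on $H$ is a twist of its semidual $H^\cop\bic H$ acting on $H^*$ if and only if $H$ is a twist of $F\tens E$, with $F$ factorisable and $E$ commutative, cocommutative and self-dual. This gives the exact range of a theorem of Majid and Osei, who assumed $H$ factorisable. Their $q\to1$ limit, found for $su_2$, holds for a finite-dimensional Lie bialgebra precisely when the latter is factorisable, with a twist given in closed form. We deduce this from a classification up to twisting of the formal bicrossproducts of all Lie algebra factorisations. We also determine when the equivalence can respect $\star$-structures: it can for $sl_2(\mathbb R)$ but cannot for $su_2$.
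\end{abstract}

\section{Introduction and Motivation}

We will determine exactly when a quantum double model of quantum spacetime is equivalent by twisting to the corresponding bicrossproduct model. The two arise in 3d quantum gravity as semiduals of one another, with position and momentum exchanged \cite{MaSch}. Building on quantum Wick rotation \cite{Ma:euc}, Majid and Osei \cite[Thm~2.2]{MO} proved that for factorisable $H$ the covariant system $(D(H),H)$ is isomorphic to a twist of its semidual $(H^\cop\bic H,H^*)$. Our first main result, Theorem~\ref{main}, replaces their hypothesis by a necessary and sufficient one: up to twisting, $H$ must be a factorisable Hopf algebra tensored with a self-dual commutative and cocommutative one. We assume no quasitriangular structure and no semisimplicity, and the field is arbitrary. It also turns out that if the two Hopf algebras are related by any twist whatever, then so are the full covariant systems.

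Majid and Osei went on to take a scaling limit $q\to1$ for $H=U_q(su_2)$. This relates the spacetime $U(su_2)$ of the spin model to the 3d Majid--Ruegg spacetime \cite{MaRue}. Both limiting models make sense for any finite-dimensional Lie bialgebra $\cg$, and our second main result, Theorem~\ref{limit}, is that they are twist equivalent if and only if $\cg$ is factorisable. Behind this is a general fact, Theorem~\ref{class}: for a Lie algebra factorisation $\cd=\cg\bowtie\cm$, the pair $\cg\subseteq\cd$ is a complete invariant of the bicrossproduct model up to twisting. The same holds for real forms. In particular, the equivalence for $su_2$ is an essentially complex one.

That the double of a factorisable Hopf algebra is a twisted tensor square is due to Reshetikhin and Semenov-Tian-Shansky \cite{RS}, with a full proof by Schneider \cite{Sch}. It is also known that the canonical map attached to a given R-matrix or braiding is invertible only in the factorisable case \cite{Sch,ENO,Shi}. Those results do not address arbitrary twists and isomorphisms, for which the converse already fails for $\C\Z_2$. Our proof uses the form of R-matrices on a tensor product \cite{Chen}, a non-semisimple version of a duality of Gelaki and Nikshych \cite{GN}, and a Fitting decomposition in the spirit of \cite{KS}. Altering a braiding by a bicharacter is a familiar device, see \cite{Nik}. In the scaling limit our cocycle is the formal group analogue of one found for finite groups by Lu, Yan and Zhu \cite{LYZ}. The new point there is the converse, for which we use Drinfeld's method of low order expansion \cite{Dri}.

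Section~2 treats finite-dimensional Hopf algebras and then quantised enveloping algebras. Section~3 classifies the bicrossproducts that occur in the scaling limit. These are completed to power series in the momenta, as is needed for the twist to exist; operator algebra completions are not considered. Section~4 specialises to Lie bialgebras, compares our formula for $sl_2$ with that of \cite{MO} and deals with real forms.

\section{Twisting equivalence of the double and its semidual}

Our conventions are those of \cite{Ma:book,MO}. Until Section~2.4, Hopf algebras are finite-dimensional over a field $k$. Note that a factorisable R-matrix in the algebraic tensor product forces finite dimension in any case.

\subsection{Covariant systems and twisting}

(i) A {\em covariant system} $(X,A)$ consists of a Hopf algebra $X$ and a left $X$-module algebra $A$. A {\em cocycle} is an invertible counital $\chi\in X\tens X$ with
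\[ \chi_{12}(\Delta\tens\id)\chi=\chi_{23}(\id\tens\Delta)\chi.\]
The twisted system $(X_\chi,A_\chi)$ has coproduct $\chi(\Delta\ )\chi^{-1}$ and product $a\cdot_\chi b=\cdot(\chi^{-1}\la(a\tens b))$. Two Hopf algebras, or two covariant systems, are {\em twist equivalent} if one is isomorphic to a twist of the other. This is an equivalence relation.

We view $T\in H\tens H$ as a map $H^*\to H$ by $T(b)=(b\tens\id)T$, and call $T$ {\em nondegenerate} if this map is bijective. A quasitriangular structure $\CR$ is {\em factorisable} if $Q=\CR_{21}\CR$ is nondegenerate. We call $H$ factorisable if it admits such an $\CR$.

(ii) The double $D(H)=H\bowtie H^{*\op}$ has cross relations, and action on the algebra $H$,
\begin{equation}\label{Daction}
ah=h\sw2a\sw2\langle h\sw1,a\sw1\rangle\langle Sh\sw3,a\sw3\rangle,\qquad (ha)\la\phi=\langle a,\phi\sw1\rangle\Ad_h(\phi\sw2),
\end{equation}
where $\Ad_h(\phi)=h\sw1\phi Sh\sw2$. It is factorisable, with $\CR_D=\sum f^i\tens e_i$ for dual bases of $H^*$ and $H$. Any quasitriangular structure $\CR$ on $H$ gives a Hopf algebra map $D(H)\to H$, $ha\mapsto h(\id\tens a)\CR$.

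The semidual system is $(H^\cop\bic H,H^*)$. By \cite[Sec.~2.1]{MO}, the map $\theta_1(\phi\tens h)=\phi Sh\sw1\tens h\sw2$ is an isomorphism onto it from the system $(H^\cop\tens H,H^*)$ with
\begin{equation}\label{Maction}
((\phi\tens h)\la b)(x)=b((S\phi)xh),
\end{equation}
and we work with the latter.

(iii) We need one standard construction \cite{RS,Ma:book,Sch}. Let $(X,\CR)$ be quasitriangular, let $p_i:X\to X_i$ be Hopf algebra maps and put $W=(p_2\tens p_1)\CR$. Then $W_{23}^{-1}$ is a cocycle on $X_1\tens X_2$ and
\begin{equation}\label{diag}
(p_1\tens p_2)\Delta:X\to(X_1\tens X_2)_{W_{23}^{-1}}
\end{equation}
is a Hopf algebra map. The reason is that conjugation by $\CR_{23}^{-1}$ takes $x\sw1\tens x\sw3\tens x\sw2\tens x\sw4$ to $x\sw1\tens x\sw2\tens x\sw3\tens x\sw4$.

\subsection{Twisting from a pair of quasitriangular structures}

We first extend the construction of \cite{MO} by allowing two different quasitriangular structures $\CR,\CR'$ on $H$. Put
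\[ T=\CR'_{21}\CR,\qquad l(a)=(\id\tens a)\CR,\qquad l'(a)=(a\tens\id)\CR'^{-1},\]
\[ \theta_2(ha)=h\sw1l'(a\sw1)\tens h\sw2l(a\sw2),\qquad \chi=\CR_{23}^{-1}\CR_{13}^{-1}=(\Delta\tens\id)(\CR^{-1})\tens1.\]

\begin{proposition}\label{pair}
The element $\chi$ is a cocycle and $\theta_2:D(H)\to(H^\cop\tens H)_\chi$ is a Hopf algebra map. Also, $T:(H^*)_\chi\to H$ is an algebra map with $T(\theta_2(x)\la b)=x\la T(b)$. If $T$ is nondegenerate then $\theta_2$ is bijective.
\end{proposition}
{\bf Proof} Twisting $H^\cop\tens H$ by $\CR_{13}^{-1}$ gives $H\tens H$. Now apply (\ref{diag}) to $X=D(H)$, with $p_1,p_2$ the maps to $H$ defined by the quasitriangular structures $\CR'^{-1}_{21}$ and $\CR$. Here $W=\sum l(f^i)\tens e_i=\CR$, which proves the first sentence.

Since $(\id\tens S)\CR'^{-1}=\CR'$, we have
\begin{equation}\label{Tt}
(Sl'(a\sw1))\,l(a\sw2)=(\id\tens a)T.
\end{equation}
With (\ref{Daction}) and (\ref{Maction}) this gives
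\begin{equation}\label{eval}
(\theta_2(x)\la b)(1)=\eps(x\la T(b)),\qquad x\in D(H),
\end{equation}
both sides being $\eps(h)\langle b\tens a,T\rangle$ for $x=ha$. An element $\phi\in H$ is determined by the functional $x\mapsto\eps(x\la\phi)$. Replacing $x$ by $xy$ in (\ref{eval}) therefore shows that $T$ intertwines the actions. Next, evaluation at $1$ is an algebra map on $(H^*)_\chi$, because the first leg of $\chi^{-1}$ lies in $\Delta(H)$ and $(\Delta(h)\la b)(1)=\eps(h)b(1)$. Hence (\ref{eval}) gives
\[ \eps(x\la T(b\cdot_\chi c))=\eps(x\sw1\la T(b))\,\eps(x\sw2\la T(c))=\eps(x\la(T(b)T(c))).\]
So $T$ is multiplicative, and it is clearly unital.

Finally, $\theta_2$ is the composite of the three maps
\[ ha\mapsto hl'(a\sw1)\tens a\sw2,\qquad h\tens a\mapsto h\tens(\id\tens a)T,\qquad h\tens g\mapsto h\sw1\tens h\sw2g,\]
by (\ref{Tt}). The first and third are always bijective, and the second is so when $T$ is nondegenerate. $\square$

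\begin{lemma}\label{ideal}
Let $J$ be the smallest ideal of $H$ with $T-1\tens1\in H\tens J$. Then $T$ is nondegenerate if and only if $\dim H/J=1$. In particular, nondegeneracy of $T$ is preserved by twisting $(H,\CR,\CR')$, and factorisability is twist invariant.
\end{lemma}
{\bf Proof} By Proposition~\ref{pair}, $L=T(H^*)$ is a subalgebra stable under $D(H)$, that is, an $\Ad$-stable left coideal subalgebra. The ideal $J$ is generated by $L^+=L\cap\ker\eps$, and equals $L^+H$ because $hx=\Ad_{h\sw1}(x)h\sw2$. A finite-dimensional Hopf algebra is free on either side over any coideal subalgebra \cite[Thm~6.1]{Skr}. Thus $\dim H=\dim L\cdot\dim H/J$, which proves the criterion. Twisting conjugates $T$ by the cocycle and so does not change $J$. $\square$

\subsection{Tensor factors and the exact condition}

Call a Hopf algebra {\em abelian} if it is commutative and cocommutative. The finite-dimensional ones form an abelian category with objects of finite length, in which the sum of maps is convolution and the direct sum is $\tens$, see \cite{Dem}. Fitting's lemma and the Krull--Schmidt theorem therefore apply to them.

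Write $Z(H)$ for the largest central Hopf subalgebra of $H$. Write $\pi:H\to H_\ab$ for the largest commutative quotient algebra, which is a quotient Hopf algebra. If $H$ is quasitriangular then $Z(H)$ and $H_\ab$ are abelian, since $\Delta^\cop=\CR(\Delta\ )\CR^{-1}$. For modular fusion categories, the isomorphism in the next lemma is in \cite{GN}.

\begin{lemma}\label{centre}
Let $(H,\CR)$ be quasitriangular and $Z=Z(H)$. There is a Hopf algebra map $\bar Q:Z^*\to H_\ab$ with $\pi Q(a)=\bar Q(a|_Z)$. The structure $\CR$ is factorisable if and only if $Q(H^*)Z=H$ and $\bar Q$ is surjective. In that case $\bar Q$ is an isomorphism.
\end{lemma}
{\bf Proof} The element $N=(\id\tens\pi)Q$ commutes with $(\id\tens\pi)\Delta(H)$ and with $1\tens H_\ab$. These generate $H\tens H_\ab$, so $N$ is central. The identities
\[ (\Delta\tens\id)Q=\CR_{32}Q_{13}\CR_{23},\qquad(\id\tens\Delta)Q=\CR_{21}Q_{13}\CR_{12}\]
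then give $(\Delta\tens\id)N=N_{13}N_{23}$ and $(\id\tens\Delta)N=N_{12}N_{13}$. Thus $N$ defines a Hopf algebra map $(H_\ab)^*\to H$ with image in $Z$, and $\bar Q$ is its transpose.

Suppose that $L=Q(H^*)$ obeys $LZ=H$ and $\pi(L)=H_\ab$, and take $J$ as in Lemma~\ref{ideal} for $T=Q$. The image of $L$ in $H/J$ consists of scalars. By the first condition $H/J$ is commutative, hence a quotient of $H_\ab$, and by the second it is one-dimensional. So $\CR$ is factorisable.

Conversely, let $\CR$ be factorisable. The two conditions are then clear, and it remains to show $\dim Z\le\dim H_\ab$. The fact that $Q$ respects the braided coproduct \cite[Prop.~7.4.3]{Ma:book} reads
\[ Q(a\sw1)\tens Q(a\sw2)=Q(a)\sw1S\CR^{[2]}\tens\Ad_{\CR^{[1]}}(Q(a)\sw2),\]
where $\CR=\CR^{[1]}\tens\CR^{[2]}$. If $Q(a)\in Z$, the right hand side is $\Delta Q(a)$. Hence the preimage of $Z$ under $Q$ is a cocommutative subcoalgebra of $H^*$. Its dual is a commutative quotient algebra of $H$ of dimension $\dim Z$. $\square$

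A tensor factor of a factorisable Hopf algebra need not be factorisable, as $D(\C\Z_2)\cong\C\Z_2\tens\C\Z_2$ shows. The key step is that any such failure produces an abelian factor.

\begin{lemma}\label{factor}
If $F\tens K$ is factorisable, then either $F$ is factorisable or $F$ is twist equivalent to $F_0\tens E$ with $E\ne k$ abelian.
\end{lemma}
{\bf Proof} (i) Let $\CR$ be a factorisable structure on $X=F\tens K$. Let $p_1,p_2$ be the projections onto $F,K\subseteq X$ and put $\CR^{ij}=(p_i\tens p_j)\CR$. Since $x=p_1(x\sw1)p_2(x\sw2)$, the quasitriangularity axioms give
\[ \CR=\CR^{12}\CR^{11}\CR^{22}\CR^{21}.\]
Here $\CR^{11}$ and $\CR^{22}$ are quasitriangular structures on $F$ and $K$. Applying $p_1\tens p_2$ to $\CR\Delta(x)=\Delta^\cop(x)\CR$, for $x\in F$ and for $x\in K$, shows that $\CR^{12}$ is central. Each of its legs spans a Hopf subalgebra, so $\CR^{12}\in Z(F)\tens Z(K)$. Likewise $\CR^{21}\in Z(K)\tens Z(F)$. The element $\omega=(\CR^{12})_{21}\CR^{21}$ is therefore a Hopf algebra map $Z(K)^*\to Z(F)$. Writing $Q_X,Q_F$ for the elements $Q$ of $\CR,\CR^{11}$, we obtain
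\begin{equation}\label{block}
p_1Q_X(a\tens b)=Q_F(a)\,\omega(b|_{Z(K)}),\qquad a\in F^*,\ b\in K^*.
\end{equation}
In particular $F=Q_F(F^*)Z(F)$.

(ii) We have $X_\ab=F_\ab\tens K_\ab$. Also $Z(X)=Z(F)\tens Z(K)$, as the $p_i$ take central Hopf subalgebras to central Hopf subalgebras. By Lemma~\ref{centre}, $\bar Q_X$ is an isomorphism, so its composite with the projection to $F_\ab$ has a right inverse. By (\ref{block}) this composite has components $\bar Q_F$ and $\pi\omega$. Hence there are Hopf algebra maps $s_1:F_\ab\to Z(F)^*$ and $s_2:F_\ab\to Z(K)^*$ such that, in additive notation,
\[ \bar Q_Fs_1+e=\id_{F_\ab},\qquad e=\pi\omega s_2.\]
By Fitting's lemma $F_\ab=E\tens E'$, with $e$ invertible on $E$ and nilpotent on $E'$. If $E=k$ then $\id-e$ is invertible, so $\bar Q_F$ is surjective and $F$ is factorisable by Lemma~\ref{centre}.

(iii) If $E\ne k$, let $\rho:F\to E$ be $\pi$ followed by the projection, and let $\sigma=\omega s_2(e|_E)^{-1}:E\to Z(F)$. Then $\rho\sigma=\id_E$. As $\sigma(E)$ is central, we have a quotient Hopf algebra $p:F\to F_0=F/F\sigma(E^+)$. Now $F$ is a right $E$-Hopf module, with action through $\sigma$ and coaction $(\id\tens\rho)\Delta$. By the fundamental theorem of Hopf modules, $(p\tens\rho)\Delta:F\to F_0\tens E$ is bijective. By (\ref{diag}) it is a Hopf algebra isomorphism onto a twist of $F_0\tens E$. $\square$

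We can now give the exact form of \cite[Thm~2.2]{MO}.

\begin{theorem}\label{main}
For a finite-dimensional Hopf algebra $H$ over any field, the following are equivalent.
\begin{enumerate}
\item[(a)] The covariant system $(D(H),H)$ is twist equivalent to its semidual $(H^\cop\bic H,H^*)$.
\item[(b)] The Hopf algebras $D(H)$ and $H^\cop\bic H$ are twist equivalent.
\item[(c)] $H^\cop\bic H$ is factorisable.
\item[(d)] $H$ is twist equivalent to $F\tens E$, with $F$ factorisable, $E$ abelian and $E\cong E^*$.
\item[(e)] $H$ has quasitriangular structures $\CR,\CR'$ with $T=\CR'_{21}\CR$ nondegenerate.
\end{enumerate}
Given (e), the equivalence (a) is realised by the cocycle $\CR_{23}^{-1}$ on $H^\cop\bic H$, the Hopf algebra isomorphism $\theta_1\theta_2$ and the algebra isomorphism $T$.
\end{theorem}
{\bf Proof} Clearly (a) implies (b). Since $D(H)$ is factorisable, (b) implies (c) by Lemma~\ref{ideal}.

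Assume (c). Among the Hopf algebras $F\tens E$ twist equivalent to $H$ with $E$ abelian, allowing $E=k$, choose one with $\dim E$ maximal. Then $X=F\tens E\tens F^\cop\tens E$ is twist equivalent to $H^\cop\tens H$ and so is factorisable. Lemma~\ref{factor} and maximality show that $F$ is factorisable. Applying Lemma~\ref{centre} to $X$ and to $F$ gives
\[ (Z(F)^*\tens E^*)^{\tens2}\cong(F_\ab\tens E)^{\tens2},\qquad Z(F)^*\cong F_\ab.\]
By the Krull--Schmidt theorem $E^*\cong E$, which proves (d).

Assume (d). Let $\CR_F$ be a factorisable structure on $F$ and $\iota:E^*\to E$ an isomorphism. Then $\CR_E=\sum\iota(f^i)\tens e_i$ is a quasitriangular structure on $E$ which is itself a nondegenerate tensor. On $F\tens E$ take $\CR=\CR_F\CR_E$ and $\CR'=\CR_F$. Then $T=Q_F\CR_E$ is nondegenerate, and (e) follows by Lemma~\ref{ideal}.

Finally, (e) implies (a) by Proposition~\ref{pair}. The cocycle is as stated because $\theta_1(\Delta h)=1\tens h$ and $\theta_1(\phi\tens1)=\phi\tens1$. $\square$

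The case $\CR'=\CR$ is the equivalence of \cite{MO}. Over $\C$ the additional cases are easy to list.

\begin{corollary}
Let $k$ be algebraically closed of characteristic $0$. The conditions of Theorem~\ref{main} hold if and only if $H$ is twist equivalent to
\[ F\tens k[\Z_{2^{n_1}}\times\cdots\times\Z_{2^{n_s}}],\qquad 0<n_1<\cdots<n_s,\quad s\ge0,\]
with $F$ factorisable. If $H$ has no central grouplike element of order $2$, they hold if and only if $H$ is factorisable.
\end{corollary}
{\bf Proof} Here the abelian Hopf algebras are the group algebras of finite abelian groups, and all are self-dual. Now $k[\Z_n\times\Z_n]\cong D(k\Z_n)$ is factorisable. So is $k\Z_n$ for odd $n$, since a nondegenerate bicharacter $\CR$ has $Q=\CR^2$. We absorb all such factors into $F$. For the last part, twisting does not change the central grouplike elements. $\square$

Both quasitriangular structures on $\C\Z_2$ are triangular, so the class in Theorem~\ref{main} is strictly larger than the factorisable one.

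\subsection{Quantised enveloping algebras}

For quantised enveloping algebras, the setting of $U_q(su_2)$ in \cite{MO}, there are no exceptional cases. Let $k$ have characteristic $0$ from now on. We will use the following observation twice.

\begin{lemma}\label{linear}
Let $V$ be finite-dimensional, $\Omega\in S^2V$ and $\cz\subseteq V$ a subspace with $\Omega(V^*)+\cz=V$. Then $\Omega+s$ is nondegenerate for some $s\in S^2\cz$.
\end{lemma}
{\bf Proof} The tensor $\Omega$ is a nondegenerate element of $S^2(\Omega(V^*))$. Choose a complement $W\subseteq\cz$ to $\Omega(V^*)$ and a nondegenerate $s\in S^2W$. $\square$

Let $U$ be a quantised enveloping algebra over $k[[t]]$ with finite-dimensional classical limit $\cg$. A quasitriangular structure on $U$ has the form $1+tr+O(t^2)$ with $r\in\cg\tens\cg$. It is called factorisable if $r+r_{21}$ is nondegenerate, a condition unchanged by twisting. Drinfeld's double $D(U)$, taken as a quantised enveloping algebra, is factorisable. It is a twist of $U^\cop\tens U$ when $U$ is factorisable \cite{RS}, and we prove the converse.

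\begin{proposition}
If $D(U)$ is twist equivalent to $U^\cop\bic U\cong U^\cop\tens U$, then $U$ is factorisable.
\end{proposition}
{\bf Proof} The hypothesis makes $U\tens U^\cop$ factorisable. As in step (i) of Lemma~\ref{factor}, we obtain a quasitriangular structure $\CR^{11}=1+tr+O(t^2)$ on $U$ and a central $\omega=1+O(t)$ that is multiplicative in each leg. Hence $t^{-1}\log\omega\in P\tens P$, where $P$ is the module of central primitive elements of $U$. Here $P$ is closed and $P\cap tU=tP$, so $\cz=P/tP$ is a subspace of $\cg$ and $P$ is a free direct summand of finite rank.

At order $t$, equation (\ref{block}) and nondegeneracy give $(r+r_{21})(\cg^*)+\cz=\cg$. Take $s$ from Lemma~\ref{linear} and lift it to $\tilde s\in P\tens P$. As $e^{t\tilde s/2}$ is central and multiplicative in each leg, $\CR^{11}e^{t\tilde s/2}$ is a quasitriangular structure. It is factorisable by the choice of $s$. $\square$

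\section{Twisting of bicrossproducts in the $q\to1$ scaling limit}

We now work directly with the limiting Hopf algebras, which avoids singular factors in $q-1$. All Lie algebras are finite-dimensional over $k$, of characteristic $0$.

\subsection{The bicrossproduct covariant system $(B(\cg,\cm),U(\cm))$}

(i) Let $\cd=\cg\bowtie\cm$ be a Lie algebra which is the vector space direct sum of subalgebras $\cg,\cm$. We call $\cm$ a {\em complement} to $\cg$. The factorisation $U(\cd)=U(\cg)U(\cm)$ defines actions by
\[ ah=(a\sw1\la h\sw1)(a\sw2\ra h\sw2),\qquad a\in U(\cm),\ h\in U(\cg).\]
In particular $[a,\xi]=a\la\xi+a\ra\xi$ for $a\in\cm$ and $\xi\in\cg$. Fix a basis $e_1,\dots,e_n$ of $\cm$. Then $\CO=U(\cm)^*=k[[f^1,\dots,f^n]]$, where the monomials $f^I$ are dual to the elements $e_I=e_1^{I_1}\cdots e_n^{I_n}/I!$.

The bicrossproduct $B=B(\cg,\cm)=\CO\bic U(\cg)$ of \cite{Ma:book} and \cite[Sec.~2.1]{MO} is given by
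\[ h\phi=(h\sw1\la\phi)h\sw2,\qquad(h\la\phi)(a)=\phi(a\ra h),\]
\[ (\Delta\phi)(a\tens b)=\phi(ab),\qquad\Delta h=\sum_I(e_I\la h\sw1)\tens f^Ih\sw2,\]
for $\phi\in\CO$. We take it to consist of all formal series $\sum f^Ih_I$, so that it is ${\rm Hom}(U(\cm),U(\cg))$ as a vector space. It is filtered by the order in the $f^i$, and tensor powers are completed in the same way. It acts covariantly from the right on the spacetime algebra $U(\cm)$ by $a\ra(\phi h)=\phi(a\sw1)\,a\sw2\ra h$.

(ii) We keep to these right covariant systems, for which the twisted product is $a\cdot_\chi b=\cdot((a\tens b)\ra\chi)$. In \cite{MO} they are converted to left ones by letting $x$ act as $\ra S^{-1}x$ on the opposite algebra. This conversion commutes with twisting up to the isomorphism $a\mapsto a\ra S^{-1}u$, where $u=\cdot(\id\tens S)\chi$, because of the identity $\Delta u=\chi^{-1}(u\tens u)(S\tens S)(\chi_{21}^{-1})$ in \cite[Sec.~2.3]{Ma:book}. Our results therefore hold in either form.

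(iii) Take $\cd=\ch\oplus\ch$ with $\cg$ the diagonal and $\cm=\ch\oplus0$. Then $\la$ is trivial and $\ra$ is the right adjoint action. So $B$ is the completed quantum double $D(U(\ch))$, acting on $U(\ch)$. After conversion and an application of the antipode of $U(\ch)$, the action is (\ref{Daction}). For $\ch=su_2$ this is the spin model.

\subsection{The twist given by a change of complement}

Let $\cm'$ be a second complement to $\cg$. Both $U(\cm)$ and $U(\cm')$ map isomorphically onto $U(\cd)/\cg U(\cd)$ as right $U(\cg)$-module coalgebras. Let $s:U(\cm)\to U(\cm')$ be the resulting isomorphism. It identifies $B(\cg,\cm')$ with $B(\cg,\cm)$ as an algebra and intertwines their actions. We mark the structures coming from $\cm'$ with a prime.

The maps $P(ha)=\eps(a)h$ and $\bar P(ha)=\eps(h)a$ on $U(\cd)$ are coalgebra maps, with $x=P(x\sw1)\bar P(x\sw2)$ and $\bar Ps=\id$. Hence
\[ s(a)=\tau(a\sw1)a\sw2,\qquad\tau=Ps:U(\cm)\to U(\cg),\]
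and $\tau$ is a coalgebra map. The following adapts the finite group construction of \cite[Sec.~4]{LYZ} and includes the spacetime algebras.

\begin{proposition}\label{change}
The element $\chi=\sum_I\tau(e_I)\tens f^I$ is a cocycle, and it twists $(B(\cg,\cm),U(\cm))$ into $(B(\cg,\cm'),U(\cm'))$.
\end{proposition}
{\bf Proof} We use cocommutativity of the enveloping algebras throughout. Applying $\bar P$ and $P$ to
\[ s(a)s(b)=\tau(a\sw1)(a\sw2\la\tau(b\sw1))\,(a\sw3\ra\tau(b\sw2))b\sw3\]
shows that $s(a)s(b)=s(a\circ b)$, where
\begin{equation}\label{tau1}
a\circ b=(a\ra\tau(b\sw1))b\sw2,\qquad\tau(a\circ b)=\tau(a\sw1)(a\sw2\la\tau(b)).
\end{equation}
Applying $P$ to $s(a)h=(s(a\sw1)\la'h\sw1)\,s(a\sw2\ra h\sw2)$ gives
\begin{equation}\label{tau2}
\tau(a\sw1)(a\sw2\la h)=(s(a\sw1)\la'h\sw1)\,\tau(a\sw2\ra h\sw2).
\end{equation}

For linear $v:U(\cm)\to U(\cg)$ write $[v]=\sum v(e_I)\tens f^I$. Such elements multiply by convolution, and $(1\tens h)[v]=[v(\ \ra h\sw1)](1\tens h\sw2)$. Thus $\chi=[\tau]$ is counital with inverse $[S\tau]$, and (\ref{tau2}) gives $\chi\Delta(h)=\Delta'(h)\chi$. For $\Psi\in\CO\tens\CO$ we have $\chi\Psi=\Psi^\tau\chi$, where $\Psi^\tau(a\tens b)=\Psi(a\ra\tau(b\sw1)\tens b\sw2)$. By the first formula of (\ref{tau1}), this gives $\chi\Delta(\phi)=\Delta'(\phi)\chi$.

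For the cocycle identity, move all functions to the left and view elements of $B^{\tens3}$ as maps $U(\cm)^{\tens3}\to U(\cg)^{\tens3}$. On $a\tens b\tens c$ the two sides take the values
\[ \eps(a)\,\tau(b\sw1)(b\sw2\la\tau(c\sw1))\tens\tau(c\sw2)\tens1,\qquad\eps(a)\,\tau(b\circ c\sw1)\tens\tau(c\sw2)\tens1.\]
These agree precisely when the second formula of (\ref{tau1}) holds. Finally $a\cdot_\chi b=a\circ b$, so $s:U(\cm)_\chi\to U(\cm')$ is an algebra isomorphism. $\square$

\subsection{Classification up to twisting}

Let $B_j$ denote the series of order at least $j$, so that $B_j=(B_1)^j$. The units of $B/B_1=U(\cg)$ are scalars, so the units of $B$ form the set $k^\times+B_1$. It follows that
\[ B_1=\{x\in B:\ 1+cx\text{ is a unit for all }c\in k\}.\]
Thus every algebra isomorphism between bicrossproducts preserves the filtrations. In the same way, every cocycle is $1$ plus terms of positive order.

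The associated graded Hopf algebra is $\gr B=U(\cb)$, where $\cb=\cm^*\rtimes\cg$ has $\cg$ in degree $0$ and $\cm^*$ in degree $1$. Twisting does not change it. The map $\Delta-\Delta^\cop$ raises the order, and its leading part on $\cb$ is the bicross sum cobracket
\begin{equation}\label{cobracket}
\delta\phi=\sum\phi([e_i,e_j])f^i\tens f^j,\qquad\delta\xi=\sum\big((e_i\la\xi)\tens f^i-f^i\tens(e_i\la\xi)\big).
\end{equation}
The graded Lie algebra $\cb$ gives us the bracket of $\cg$ and the action $\ra$, while $\delta$ gives the bracket of $\cm$ and the action $\la$. So $(\cb,\delta)$ determines $\cg\bowtie\cm$.

\begin{theorem}\label{class}
For factorisations $\cd=\cg\bowtie\cm$ and $\cd'=\cg'\bowtie\cm'$, the following are equivalent.
\begin{enumerate}
\item[(a)] The covariant systems $(B(\cg,\cm),U(\cm))$ and $(B(\cg',\cm'),U(\cm'))$ are twist equivalent.
\item[(b)] The Hopf algebras $B(\cg,\cm)$ and $B(\cg',\cm')$ are twist equivalent.
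\item[(c)] There is a Lie algebra isomorphism $\psi:\cd'\to\cd$ with $\psi(\cg')=\cg$.
\end{enumerate}
\end{theorem}
{\bf Proof} Proposition~\ref{change} shows that (c) implies (a), and (a) clearly implies (b). Suppose then that $\theta:B(\cg',\cm')\to B_\chi$ is an isomorphism.

(i) The degree $1$ part of $\chi$ in $U(\cb)^{\tens2}$ is annihilated by
\[ \partial y=y_{12}+(\Delta\tens\id)y-y_{23}-(\id\tens\Delta)y.\]
Every solution of $\partial y=0$ is an element of $\Lambda^2\cb$ plus a coboundary $x\tens1+1\tens x-\Delta x$, see \cite[Prop.~2.2]{Dri}. Symmetric elements of $\cb\tens\cb$ are coboundaries, and the degree $1$ part of $\Lambda^2\cb$ is $\cg\wedge\cm^*$. We may replace $\chi$ by $(v\tens v)\chi\Delta(v^{-1})$ for any $v\in1+B_1$, conjugating $\theta$ by $v$, and this does not change $\gr\theta$. So we may assume that
\[ \chi=1+\rho+\chi_2,\qquad\rho=\sum\tau(e_i)\tens f^i,\]
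with $\tau:\cm\to\cg$ linear and $\chi_2$ of order at least $2$.

(ii) Up to terms of order $3$,
\begin{align*}
(\Delta\tens\id)\rho&=\rho_{13}+\rho_{23}+\textstyle\sum(e_i\la\tau e_j)\tens f^i\tens f^j,\\
(\id\tens\Delta)\rho&=\rho_{12}+\rho_{13}+\textstyle\sum f^m(e_ie_j)\,\tau e_m\tens f^i\tens f^j,\\
\rho_{12}\rho_{13}+[\rho_{12},\rho_{23}]&=\textstyle\sum\big(\tau e_i\,\tau e_j-\tau(e_i\ra\tau e_j)\big)\tens f^i\tens f^j.
\end{align*}
The degree $2$ part of the cocycle identity is therefore
\[ \sum w(e_i,e_j)\tens f^i\tens f^j-\rho_{23}\rho_{13}+\partial\chi_2=0,\]
where $w(a,b)=a\la\tau b+\tau a\,\tau b-\tau(a\ra\tau b)-\sum f^m(ab)\tau e_m$. Antisymmetrise over the three legs. This removes $\partial\chi_2$, because $U(\cb)$ is cocommutative and $y_{12},y_{23}$ differ by an even permutation. It also removes $\rho_{23}\rho_{13}$, which is symmetric in the first two legs. The component of degrees $(0,1,1)$ of what remains says that $w(a,b)=w(b,a)$, that is,
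\[ a\la\tau b-b\la\tau a+[\tau a,\tau b]=\tau\big([a,b]+a\ra\tau b-b\ra\tau a\big).\]
This is exactly the condition for $\cm''=\{a+\tau a:a\in\cm\}$ to be a subalgebra, and hence a complement to $\cg$. Such $\tau$ are the deformation maps of \cite{AM}.

(iii) By Proposition~\ref{change}, $B(\cg,\cm'')=B_{\chi''}$ with $\chi''=1+\rho$ up to terms of order $2$. The leading part of $\Delta_\chi-\Delta_\chi^\cop$ depends only on $\rho$. Hence $\gr\theta$, restricted to primitive elements, identifies the data $(\cb,\delta)$ of $\cg'\bowtie\cm'$ with those of $\cg\bowtie\cm''=\cd$. By (\ref{cobracket}) this gives the required $\psi$. $\square$

We note for later use that the $\psi$ so constructed agrees with $\gr\theta$ on $\cg'$, and induces on $\cd'/\cg'$ the inverse transpose of $\gr\theta:\cm'^*\to\cm^*$.

\section{Lie bialgebras and real forms}

\subsection{The limiting twist for a general Lie bialgebra}

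Let $\cg$ be a Lie bialgebra and $\cd=\cg\bowtie\cg^{*\op}$ its double. The bicrossproduct model of $\cg$ is $(B(\cg,\cg^{*\op}),U(\cg^{*\op}))$. In the left-handed notation of \cite{MO} it is $(C[G^*]^\cop\bic U(\cg),U(\cg^*))$.

We recall some facts from \cite{RS} and \cite[Ch.~8]{Ma:book}. The duality pairing makes a nondegenerate invariant symmetric form on $\cd$, with $\cg$ and $\cg^*$ isotropic. Quasitriangular structures $r$ for the given cobracket correspond to Lie algebra maps $\cd\to\cg$ that are the identity on $\cg$, the map being $l(a)=(\id\tens a)r$ on $\cg^*$. Along with $r$ we have the quasitriangular structure $-r_{21}$, giving $l'(a)=-(a\tens\id)r$. We call $\cg$ {\em factorisable} if $\Omega=r+r_{21}$ is nondegenerate for some such $r$.

\begin{theorem}\label{limit}
For a finite-dimensional Lie bialgebra $\cg$ over a field of characteristic $0$, the following are equivalent.
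\begin{enumerate}
\item[(a)] The system $(D(U(\cg)),U(\cg))$ is twist equivalent to the bicrossproduct model of $\cg$.
\item[(b)] $B(\cg,\cg^{*\op})$ is twist equivalent to $D(U(\ch))$ for some Lie algebra $\ch$.
\item[(c)] $\cg$ is factorisable.
\end{enumerate}
Given (c), a cocycle on the bicrossproduct and an isomorphism of spacetimes realising (a) are
\begin{equation}\label{closed}
\chi=e^{-l(e_n)\tens f^n}\cdots e^{-l(e_1)\tens f^1},\qquad U(\cg^{*\op})_\chi\to U(\cg),\quad a\mapsto(Sl(a\sw1))\,l'(a\sw2),
\end{equation}
with $l,l'$ extended as algebra maps.
\end{theorem}
{\bf Proof} Assume (c). Since $l-l'=\Omega$ is bijective, $\xi+a\mapsto(\xi+l'(a),\xi+l(a))$ identifies $\cd$ with $\cg\oplus\cg$ and $\cg$ with the diagonal. Take the new complement $\cm'=\cg\oplus0$. For $a\in U(\cg^{*\op})$, the element
\[ (Sl(a\sw1))\,a\sw2=(Sl(a\sw1))\,l'(a\sw2)\tens1\]
lies in $U(\cm')$ and is congruent to $a$ modulo $\cg U(\cd)$. It is therefore $s(a)$, and $\tau=Sl$. As $\sum e_I\tens f^I=e^{e_1\tens f^1}\cdots e^{e_n\tens f^n}$, Proposition~\ref{change} gives (a) and (\ref{closed}). Clearly (a) implies (b).

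Assume (b). By Theorem~\ref{class}, $\cd=\cn\oplus\cn'$ is a sum of two ideals with $\cg$ embedded diagonally. Projection along $\cn$ gives a quasitriangular structure $r$ with $\cn=\{a-l(a)\}$, and
\[ \langle a-l(a),b-l(b)\rangle=-\Omega(a,b).\]
This $r$ need not be factorisable. We claim, however, that $\Omega(\cg^*)+\cz=\cg$, where $\cz$ is the centre of $\cg$.

Let $a\in\cg^*$ annihilate the left hand side. Then $x=a-l(a)$ is orthogonal to $\cn$ and to $\cz$. The centre of $\cd$ lies in $\cn+\cz$ and has orthogonal complement $[\cd,\cd]$. So $x\in\cn\cap[\cd,\cd]=[\cn,\cn]$. By invariance of the form, $[\cn,\cn]$ is orthogonal to $\cn'$. Thus $x$ is orthogonal to all of $\cd$, and $a=0$ as claimed.

Now take $s\in S^2\cz$ from Lemma~\ref{linear}. Adding the central tensor $s/2$ to $r$ affects neither the cobracket nor the classical Yang--Baxter equation, and makes $r$ factorisable. $\square$

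In particular, (\ref{closed}) applies to every complex semisimple Lie algebra with its standard, or any other factorisable, cobracket.

\subsection{The case of $sl_2$}

Here $H,X_\pm$ denote the usual generators and $r=\frac14H\tens H+X_+\tens X_-$. The formal group of $\cg^{*\op}\subseteq\cg\oplus\cg$ consists of the pairs
\[ y_-=\begin{pmatrix}\alpha^{-1/2}&0\\-\alpha^{-1/2}\gamma&\alpha^{1/2}\end{pmatrix},\quad y_+=\begin{pmatrix}\alpha^{1/2}&\alpha^{-1/2}\beta\\0&\alpha^{-1/2}\end{pmatrix},\quad\text{with}\quad{\bf u}=y_-^{-1}y_+=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}.\]
The formulae of Section~3.1 give $\xi\la{\bf u}={\bf u}\xi-\xi{\bf u}$, with $H$ primitive, $\alpha$ grouplike and
\begin{align*}
\Delta\beta&=\beta\tens1+\alpha\tens\beta,&\Delta X_+&=1\tens X_++X_+\tens\alpha^{-1}+\tfrac12H\tens\gamma\alpha^{-1},\\
\Delta\gamma&=\gamma\tens1+\alpha\tens\gamma,&\Delta X_-&=1\tens X_-+X_-\tens\alpha^{-1}+\tfrac12H\tens\alpha^{-1}\beta.
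\end{align*}
This is the Hopf algebra of \cite[Sec.~3.6]{MO}. Since $y_+=e^{\frac12(\ln\alpha)H}e^{\alpha^{-1}\beta X_+}$, formula (\ref{closed}) becomes
\[ \chi=e^{-X_+\tens\alpha^{-1}\beta}\,e^{-\frac12H\tens\ln\alpha}.\]
The formula printed in \cite[Cor.~3.1]{MO} has $\alpha-1$ in place of $\ln\alpha$. The two agree to first order, but the logarithm is needed. Indeed, on the subgroup $\beta=\gamma=0$ the cocycle condition (\ref{tau1}) says that $\tau$ is multiplicative, which holds for $\alpha^{-H/2}$ but not for $e^{-(\alpha-1)H/2}$.

\subsection{Twisting and $\star$-structures}

For a real factorisation $\cd=\cg\bowtie\cm$, the complexified bicrossproduct $B_\C$ is a Hopf $\star$-algebra, with $\phi^\star=\phi$ for real $\phi\in\CO$ and $\xi^\star=-\xi$ for $\xi\in\cg$. There are two usual ways to twist a $\star$-structure. A unitary cocycle, $\chi^{\star\tens\star}=\chi^{-1}$, leaves $\star$ unchanged. A real cocycle in the sense of \cite{Ma:book,MO} conjugates it by an invertible element. Condition (b) below covers both.

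\begin{theorem}\label{star}
For real factorisations $\cd=\cg\bowtie\cm$ and $\cd'=\cg'\bowtie\cm'$, the following are equivalent.
\begin{enumerate}
\item[(a)] $B'_\C$ is $\star$-isomorphic to the twist of $B_\C$ by a unitary cocycle.
\item[(b)] There are a cocycle $\chi$, a unit $v$ and a Hopf algebra isomorphism $\theta:B'_\C\to(B_\C)_\chi$ with $\theta(x^\star)=v\,\theta(x)^\star v^{-1}$ for all $x$.
\item[(c)] There is an isomorphism of real Lie algebras $\cd'\to\cd$ taking $\cg'$ to $\cg$.
\end{enumerate}
\end{theorem}
{\bf Proof} Given (c), the map $\tau$ of Proposition~\ref{change} is real, so $[\tau]^{\star\tens\star}=[S\tau]=[\tau]^{-1}$. This proves (a), which clearly implies (b).

Assume (b). Conjugation by a unit is trivial on $\gr B_\C$, so $\gr\theta$ commutes with $\star$. By the remark after Theorem~\ref{class}, we obtain an isomorphism $\psi:\cd'_\C\to\cd_\C$ whose induced maps on $\cg'_\C$ and on $\cd'_\C/\cg'_\C$ are real. Let $\bar\psi$ be its complex conjugate. Then $\bar\psi\psi^{-1}=1+\nu$, where $\nu$ maps $\cd_\C$ to $\cg_\C$ and vanishes on $\cg_\C$. So $(1+\nu)^j=1+j\nu$ is a Lie algebra automorphism for every integer $j$. Preserving the bracket is a polynomial condition in $j$, so $1+\nu/2$ is also an automorphism. Then $(1+\nu/2)\psi=(\psi+\bar\psi)/2$ is a real isomorphism, as required. $\square$

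Combining this with Theorems~\ref{class} and~\ref{limit} over $\mathbb R$ gives the following.

\begin{corollary}
The bicrossproduct of a real Lie bialgebra $\cg$ is twist equivalent to $D(U(\cg))$ compatibly with the $\star$-structures, in either sense, if and only if $\cg$ is factorisable over $\mathbb R$.
\end{corollary}

The standard $r$-matrix of a split real form is real, so there (\ref{closed}) is a unitary twist. For $sl_2(\mathbb R)$, where $\cd=so_{2,2}$, this relates the Lorentz double to the spacelike $\kappa$-Poincar\'e algebra in 2+1 dimensions; see \cite{OS} for the factorisations involved. On the other hand, the $\star$-structure $H^\star=H$, $X_\pm^\star=X_\mp$, $\alpha^\star=\alpha$, $\beta^\star=\gamma$ of \cite{MO} belongs to the pair $su_2\subseteq sl_2(\C)$. The real Lie algebra $sl_2(\C)$ is simple, so it is not $su_2\oplus su_2$. Hence no choice of twist and isomorphism identifies this 3d Majid--Ruegg model with the spin model compatibly with their $\star$-structures.

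\end{document}
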